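\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Entropy Inequalities for Sums in Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lower bound of Madiman, Wang and Woo for the R\'enyi entropies of sums of independent random variables is extended from prime cyclic groups to all abelian groups. It comes from an explicit majorization that depends on the group only through the orders of its finite subgroups. For two uniform summands, this majorization is best possible in every finite cyclic group. The key step is a common generalization of the theorems of Kneser and Pollard that applies whenever Pollard's inequality fails. Applications include an entropy power inequality of Kneser type and the optimal constant in a theorem of Grynkiewicz and Wang on popular sums.
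\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random variables in an abelian group $G$, with finitely supported probability mass functions $f_1,\dots,f_n$. Suppose that we know the values of each $f_i$, but not where in $G$ they are taken. We ask how small the entropy of $X_1+\dots+X_n$ can be.

For $G=\Z/p\Z$ with $p$ an odd prime, Madiman, Wang and Woo \cite{MWW} built from these values a single distribution whose R\'enyi entropy of each order is at most that of the sum. Their proof rests on Lev's rearrangement inequality \cite{Lev}, and through it on Pollard's theorem \cite{Pol}: for $A,B\subseteq\Z/p\Z$ and integers $1\le t\le\min\{|A|,|B|\}$,
\begin{equation}\label{eq:pollard}
\sum_x\min\{1_A\star1_B(x),\,t\}\ \ge\ t\,\min\{|A|+|B|-t,\ p\}.
\end{equation}
They closed by asking for extensions to $\Z/m\Z$ and to $(\Z/p\Z)^d$, and for an entropy version of Kneser's theorem \cite{Kne}. Our main result, Theorem~\ref{thm:main}, addresses the three questions together, and it reduces to their theorem when $G=\Z/p\Z$.

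\par\vspace{.1in}
\noindent{\bf Motivations.}
A first motivation is that recent sharp entropy bounds for sums largely avoid subgroups. The bounds of \cite{GGK,Wan} concern torsion-free and prime cyclic groups, and the stability estimates of \cite{GKSW} assume that there is no proper nontrivial open subgroup. On the side of majorization, Huczynska, Rakhmonov and Yip \cite{HRY} have used compressions to prove the analogue of Lev's theorem in $(\Z/2\Z)^d$. Their result is exact for any number of sets, and we claim no improvement in that group.

A second motivation is the problem of combining \eqref{eq:pollard} with Kneser's theorem. Write $\Sigma_t$ for the left side of \eqref{eq:pollard}, now in any abelian group. Extending a result of Green and Ruzsa \cite{GR}, Hamidoune and Serra \cite{HS} proved that $\Sigma_t\ge t|A|+t|B|-t^2-k^2/4$, where $k$ is the size of the largest coset inside $A+B$. This gives structure only to a small part of $A+B$. Grynkiewicz \cite{Gry} showed that the whole set of $t$-popular sums is periodic when $\Sigma_t\le t|A|+t|B|-2t^2$. Grynkiewicz and Wang \cite{GW} recently lowered the quadratic term to $\frac43t^2$, and they name $t^2$ as the target for a full generalization. Theorem~\ref{thm:KP} reaches this target.

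\par\vspace{.1in}
\noindent{\bf Our approach.}
We attach to each triple of sets a number $\Delta$ that measures the failure of Pollard's inequality. We then show that every positive local maximum of $\Delta$ is periodic under a subgroup of order exactly $\sqrt\Delta$.

Several ideas are borrowed. The symmetric use of three sets follows the treatment of trios by Boothby, DeVos and Montejano \cite{BDM}. The intersection--union transform is the classical one used in proofs of Pollard's theorem. The plan of applying this transform and then examining pairs of cosets comes from DeVos's proof of Kneser's theorem \cite{DeV}. The shape of our distance estimate was suggested by Han's formula for syzygy gaps in characteristic $p$ (see \cite{Mon}). The proofs below use only standard facts about majorization.

\par\vspace{.1in}
\noindent{\bf Organization of this note.}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:main} states the results, and Section~\ref{sec:app} gives applications. Sections~\ref{sec:structure}--\ref{sec:sharp} contain the proofs, with most of the work in Section~\ref{sec:structure}.

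\section{Preliminaries}\label{sec:prelim}

\subsection{Majorization and entropies}

In this subsection, functions and sequences are nonnegative and finitely supported. Let $f^\downarrow(1)\ge f^\downarrow(2)\ge\cdots$ be the values of $f$, padded with zeros. We write $f\prec g$ if $f$ and $g$ have the same sum and $\sum_{i\le j}f^\downarrow(i)\le\sum_{i\le j}g^\downarrow(i)$ for all $j$. The R\'enyi entropy of a probability mass function is
\[
H_\alpha(f)=\frac1{1-\alpha}\log\sum_xf(x)^\alpha,
\]
extended by continuity to $\alpha\in\{0,1,\infty\}$. The Shannon entropy is $H=H_1$. We use the following standard facts \cite{MOA}.
\begin{itemize}
\item[(M1)] If $f$ and $g$ have the same sum, then $f\prec g$ if and only if $\sum\min\{f,t\}\ge\sum\min\{g,t\}$ for all $t\ge0$.
\item[(M2)] If $f_i\prec w_i$, where the $w_i$ are nonincreasing sequences, then $\sum c_if_i\prec\sum c_iw_i$ for all $c_i\ge0$.
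\item[(M3)] If $f\prec g$, then $f$ is a convex combination of functions $f'$ on the support of $f$ with $(f')^\downarrow=g^\downarrow$.
\item[(M4)] For probability mass functions, $f\prec g$ implies $H_\alpha(f)\ge H_\alpha(g)$ for all $\alpha\in[0,\infty]$.
\end{itemize}

\subsection{Popular sums and triples}

The \emph{stabilizer} of $A\subseteq G$ is $\{g:A+g=A\}$. We call $A$ \emph{$K$-periodic} if its stabilizer contains the subgroup $K$. For finite $A,B$ and real $t>0$, put
\[
A+_tB=\{x:1_A\star1_B(x)\ge t\},\qquad \Sigma_t(A,B)=\sum_x\min\{1_A\star1_B(x),t\},
\]
where $\star$ denotes convolution.

Now let $G$ be finite. Write $r_{A,B}(x)=1_A\star1_B(-x)$. For a triple $\tau=(A,B,C)$ of subsets of $G$, the number of zero-sum triples in $A\times B\times C$ is $N(\tau)=\sum_{x\in C}r_{A,B}(x)$. Define
\[
u(\tau)=\frac{|A|+|B|+|C|-|G|}{2},\qquad \Delta(\tau)=4u(\tau)^2-4N(\tau).
\]
These quantities are symmetric in the three sets. The distance $d(\tau,\tau')$ is the sum of the sizes of the three symmetric differences.

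\begin{defn}
A triple is \emph{stable} if $\Delta$ cannot be increased by adding a point to one of its sets or removing a point from one.
\end{defn}

Adding $x$ to $C$ changes $\Delta$ by $4(u-r_{A,B}(x))+1$, and removing $x$ changes it by $4(r_{A,B}(x)-u)+1$. Since $2u$ is an integer, $\tau$ is stable exactly when
\begin{equation}\label{eq:stable}
r_{A,B}<u\ \text{ on }C,\qquad r_{A,B}>u\ \text{ off }C,
\end{equation}
and likewise with the sets permuted. In particular, the three sets of a stable triple have the same stabilizer $K$. Then $|K|$ divides $2u$ and $|K|^2$ divides $N$, so $|K|^2$ divides $\Delta$.

\begin{defn}
A stable triple with stabilizer $K$ is \emph{critical} if $\Delta=|K|^2$.
\end{defn}

The divisibility just noted gives a criterion.
\begin{itemize}
\item[(C)] A stable triple with $\Delta>0$ is critical if one of its sets is periodic under a subgroup of order at least $\sqrt\Delta$.
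\end{itemize}

\section{Main Results}\label{sec:main}

We begin with the structural statement on which the others depend.

\begin{thm}\label{thm:structure}
In a finite abelian group, every stable triple with $\Delta>0$ is critical. Moreover, for every triple $\tau$ with $\Delta(\tau)>0$, there is a critical triple $\tau_0$, with stabilizer $K$, such that
\[
d(\tau,\tau_0)\le|K|-\sqrt{\Delta(\tau)}.
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:structure}.
\end{proof}

For pairs of sets, it takes the following form.

\begin{thm}\label{thm:KP}
Let $A,B$ be finite subsets of an abelian group, of sizes $a,b$. Let $0<t\le\min\{a,b\}$ be real, and suppose that
\[
\Sigma_t(A,B)<t(a+b-t).
\]
Then $A+_tB$ is nonempty and $1_A\star1_B$ does not take the value $t$. Let $K$ be the stabilizer of $A+_tB$, let $k=|K|$, and let $\bar t\in[0,k)$ be the remainder of $t$ modulo $k$. There are $K$-periodic sets $A_0,B_0$ for which
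\[
\ell=|A\setminus A_0|+|B\setminus B_0|\quad\text{and}\quad\rho=|A_0\setminus A|+|B_0\setminus B|
\]
satisfy $\ell<\bar t<k-\rho$ and
\begin{equation}\label{eq:KP}
\Sigma_t(A,B)\ge t(a+b-t)-(\bar t-\ell)(k-\rho-\bar t).
\end{equation}
If $t<k$, then also $A+_tB=A_0+B_0$.
\end{thm}
\begin{proof}
See Section~\ref{sec:KP}.
\end{proof}

If $t$ is an integer, then $\bar t>0$ forces $K$ to be nontrivial. For $t<k$, the bound \eqref{eq:KP} has the form obtained in \cite{Gry,GW} under stronger hypotheses. Those papers also discuss extremal examples and the expected sharp statement.

To describe the entropy bound, we list the ranges of $t$ in which a subgroup of order $k$ can lower $\Sigma_t$.

\begin{defn}\label{def:gap}
Let $a,b,k$ be positive integers, and let $\bar a,\bar b\in[0,k)$ be the remainders of $a,b$ modulo $k$. A \emph{$k$-gap} of $(a,b)$ is an interval $[t_0,t_1]\subseteq[0,\min\{a,b\}]$ with $t_0<t_1$ that is a translate, by a multiple of $k$, of one of
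\begin{equation}\label{eq:gaps}
[\bar a+\bar b,\ k],\qquad[0,\ \bar a+\bar b-k],\qquad[\min\{\bar a,\bar b\},\ \max\{\bar a,\bar b\}].
\end{equation}
For a set $\calD$ of positive integers containing $1$, and for $0\le t\le\min\{a,b\}$, let
\[
\Phi_{a,b}(t)=\min\big\{t(a+b-t_0-t_1)+t_0t_1\big\}=t(a+b-t)-\max\big\{(t-t_0)(t_1-t)\big\},
\]
where $[t_0,t_1]$ ranges over all $k$-gaps with $k\in\calD$.
\end{defn}

The $1$-gaps are the unit intervals with integer endpoints. Hence $\Phi_{a,b}(t)\le t(a+b-t)$, with equality at $t=0$ and at $t=\min\{a,b\}$. The function $\Phi_{a,b}$ is concave and piecewise linear, with positive integer slopes. For $i\ge1$, let $w_{a,b}(i)$ be the length of the set on which its slope is at least $i$. Then $w_{a,b}$ is a nonincreasing sequence with sum $ab$, and
\begin{equation}\label{eq:w}
\sum_i\min\{w_{a,b}(i),t\}=\Phi_{a,b}(t)\qquad(0\le t\le\min\{a,b\}).
\end{equation}
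For finitely supported nonincreasing sequences $v$ and $v'$, define
\[
v\circledast v'=\sum_{a,b\ge1}\big(v(a)-v(a+1)\big)\big(v'(b)-v'(b+1)\big)\,w_{a,b}.
\]
This operation depends on $\calD$. Longer products are evaluated from left to right.

\begin{thm}\label{thm:main}
Let $G$ be an abelian group, and let $\calD$ be the set of orders of its finite subgroups. If $f_1,\dots,f_n$ are finitely supported probability mass functions on $G$, then $f_1\star\dots\star f_n\prec f_1^\downarrow\circledast\dots\circledast f_n^\downarrow$. Consequently, for every $\alpha\in[0,\infty]$,
\begin{equation}\label{eq:main}
H_\alpha(f_1\star\dots\star f_n)\ \ge\ H_\alpha\big(f_1^\downarrow\circledast\dots\circledast f_n^\downarrow\big).
\end{equation}
For $n=2$, both conclusions remain true if $\calD$ consists only of $1$ and the orders of the stabilizers of the nonempty sets $\{f_1>x\}+_t\{f_2>y\}$, where $x,y\ge0$ and $t>0$.
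\end{thm}
\begin{proof}
See Section~\ref{sec:mainproof}.
\end{proof}

The last assertion is an entropy version of Kneser's theorem: a subgroup can weaken the bound only if it is the stabilizer of a popular sumset of the level sets. The next two results identify the bound in the prime case and show that it is optimal in cyclic groups.

\begin{prop}\label{prop:prime}
For $G=\Z/p\Z$, the right side of \eqref{eq:main} equals the lower bound in the main theorem of \cite{MWW}.
\end{prop}
\begin{proof}
See Section~\ref{sec:mainproof}.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $G=\Z/m\Z$, let $\calD$ be the set of divisors of $m$, and let $1\le a,b\le m$. For $0<t\le\min\{a,b\}$,
\[
\min_{|A|=a,\ |B|=b}\Sigma_t(A,B)=\Phi_{a,b}(t).
\]
Hence every sequence that majorizes all $1_A\star1_B$ with $|A|=a$ and $|B|=b$ also majorizes $w_{a,b}$.
\end{thm}
\begin{proof}
See Section~\ref{sec:sharp}.
\end{proof}

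At $t=1$, this minimum is the smallest size of a sumset, which was found in \cite{EKP}. For larger $t$, several subgroups can matter. In $\Z/15\Z$, for example,
\[
\Phi_{6,6}(t)=\min\{9t,\ 5t+10,\ 3t+18\},\qquad w_{6,6}=\big(6,6,6,4,4,\tfrac52,\tfrac52,\tfrac52,\tfrac52\big).
\]
The middle line comes from the subgroup of order $5$, and the other two from the subgroup of order $3$. The least majorant here is not itself a convolution of indicators. Thus Theorem~\ref{thm:sharp} asserts optimality in the order $\prec$, and not that \eqref{eq:main} is attained for each $\alpha$.

\section{Applications}\label{sec:app}

\subsection{Popular sums}

For $t\ge2$, Grynkiewicz and Wang \cite{GW} obtain the next conclusion under the hypothesis $\Sigma_t(A,B)<t|A|+t|B|-\frac43t^2+\frac23t$.

\begin{cor}\label{cor:98}
Let $A,B$ be finite subsets of an abelian group, and let $1\le t\le\min\{|A|,|B|\}$ be an integer. If
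\[
\Sigma_t(A,B)<t|A|+t|B|-\tfrac98t^2,
\]
then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A\setminus A'|+|B\setminus B'|\le t-1$ and $A'+B'=A'+_tB'=A+_tB$. The constant $\frac98$ cannot be lowered.
\end{cor}
\begin{proof}
Theorem~\ref{thm:KP} gives $\bar t(k-\bar t)>t^2/8$. If $t\ge k$, then $k\le t-\bar t$, and so $\bar t(k-\bar t)\le\bar t(t-2\bar t)\le t^2/8$. Hence $t<k$, so that $\ell<t<k-\rho$ and $A+_tB=A_0+B_0$. Take $A'=A\cap A_0$ and $B'=B\cap B_0$. Each point of $A_0+B_0$ has at least $k$ representations in $A_0\times B_0$, and at least $k-\rho>t$ of them lie in $A'\times B'$.

For optimality, take $A=B=K\times\{0,1\}$ in $K\times\Z$, where $3$ divides $k=|K|$, and let $t=4k/3$. Then $\Sigma_t=10k^2/3=t|A|+t|B|-\frac98t^2$. Reducing the sumset to $A+_tB=K\times\{1\}$ requires deleting $2k>t$ points.
\end{proof}

\subsection{An entropy power inequality of Kneser type}

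For uniform distributions on finite sets of integers, \cite[Section 4.3]{MWW} gives the inequality $e^{2H(X+Y)}+1\ge e^{2H(X)}+e^{2H(Y)}$. In a general group, the constant $1$ becomes the squared order of a stabilizer.

\begin{thm}\label{thm:epi}
Let $X,Y$ be independent and uniform on finite subsets $A,B$ of an abelian group. Let $k$ be the largest order of the stabilizer of a nonempty set $A+_tB$, $t>0$. Then
\[
e^{2H(X+Y)}+k^2\ \ge\ e^{2H(X)}+e^{2H(Y)}.
\]
Equality holds when $B$ is a coset of the stabilizer of $A$.
\end{thm}
\begin{proof}
In the stated equality case, $k=|B|$ and $X+Y$ is uniform on a translate of $A$. For the inequality, let $a=|A|\ge b=|B|$. Since $H(X+Y)\ge H(X)$, we may assume $b>k$. Put $\varphi(t)=t(a+b-t)-\Sigma_t(A,B)$. Summing the identity $\int_0^b\min\{r,t\}\,dt/t=r+r\log(b/r)$ over the values $r=1_A\star1_B(x)$ gives
\[
2H(X+Y)=2\log a+\frac{b^2-J}{ab},\qquad J=2\int_0^b\frac{\varphi(t)}t\,dt.
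\]

The function $\varphi$ vanishes at $0$ and $b$. Let $(t_0,t_1)$ be a component of $\{\varphi>0\}$ in $[0,b]$. By Theorem~\ref{thm:KP}, it contains no value of $1_A\star1_B$. So $\Sigma_t$ is affine there, and $\varphi(t)=(t-t_0)(t_1-t)$. By \eqref{eq:KP} we have $\varphi\le k^2/4$, whence $t_1-t_0\le k$. Since $(t-t_0)/t\le(t_1-t_0)/t_1$, this component contributes at most $(t_1-t_0)^3/t_1$ to $J$.

Let $F(y)=y^2$ for $0\le y\le1$ and $F(y)=y-1+1/y$ for $y\ge1$. This function is increasing. If $x\ge0$, $0<h\le1$ and $y=x+h$, then
\[
F(y)-F(x)\ge h^3/y.
\]
Indeed, the left side is at least $h^2$ when $y\le1$, and at least $h(y-1)/y\ge h^2/y$ when $x\ge1$. When $x<1<y$,
\[
y\big(F(y)-F(x)\big)-h^3=y^2-y+1-x^3-x^2h-h^3\ge(1-x)(1-h)\ge0.
\]
Summing over the components, with $x=t_0/k$ and $y=t_1/k$, gives $J\le k^2F(b/k)$.

Put $z=k/b$, $\theta=b/a$ and $c=(1-z)(1+z^2)$. We have shown that $2H(X+Y)\ge2\log a+\theta c$. The inequality $(1+z^2)^2\ge2z$ gives $c+c^2/2\ge1-z^2$. Since $\theta\le1$,
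\[
e^{2H(X+Y)}\ge a^2\big(1+\theta c+\theta^2c^2/2\big)\ge a^2\big(1+\theta^2(1-z^2)\big)=a^2+b^2-k^2.\qedhere
\]
\end{proof}

\subsection{Kneser's theorem}

Let $A,B$ be finite and nonempty with $|A+B|<|A|+|B|-1$, and take $t=1$ in Theorem~\ref{thm:KP}. Then $\bar t=1$ and $\ell=0$, so $A+K\subseteq A_0$ and $B+K\subseteq B_0$. Now \eqref{eq:KP} gives Kneser's inequality
\[
|A+B|\ge|A|+|B|+\rho-k\ge|A+K|+|B+K|-|K|.
\]

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

We first describe the triples near a critical one. We then prove a lemma about one pair of cosets, which is where induction on the group enters. Finally, we apply the intersection--union transform to an extremal counterexample and use the lemma to recover its periodicity.

\subsection{Triples near a critical triple}

\begin{lem}\label{lem:near}
Let $\tau_0=(A_0,B_0,C_0)$ be critical, with stabilizer of order $k$. Then $u_0=u(\tau_0)$ is an odd multiple of $k/2$. Let $\tau=(A,B,C)$ be any triple, and put $R=k-d(\tau,\tau_0)$. Then $\Delta(\tau)\le R^2$, and
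\begin{equation}\label{eq:sep}
r_{A,B}\le u(\tau)-R/2\ \text{ on }C_0,\qquad r_{A,B}\ge u(\tau)+R/2\ \text{ off }C_0.
\end{equation}
The same holds with the sets permuted.
\end{lem}
\begin{proof}
The first claim follows from $(2u_0/k)^2=1+4N(\tau_0)/k^2$. The values of $r_{A_0,B_0}$ are multiples of $k$, so \eqref{eq:stable} gives \eqref{eq:sep} for $\tau=\tau_0$. Changing one point in one of the three sets changes $r_{A,B}(x)-u$ by $\pm\frac12$. This proves \eqref{eq:sep} in general.

Put $f=1_A-1_{A_0}$, $g=1_B-1_{B_0}$ and $h=1_C-1_{C_0}$, and expand $\Delta(\tau)$ in $f,g,h$. The constant term is $k^2$. The term linear in $f$ is
\[
4\sum_yf(y)\big(u_0-r_{B_0,C_0}(y)\big)\le-2k\|f\|_1,
\]
and the term quadratic in $f$ is $(\sum f)^2\le\|f\|_1^2$. The same bounds hold for $g$ and $h$. The $fg$ term and the $fgh$ term add up to
\[
2\sum_{y,z}f(y)g(z)\big(1-2\cdot1_C(-y-z)\big)\le2\|f\|_1\|g\|_1.
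\]
The $fh$ and $gh$ terms are bounded in the same way, with $B_0$ and $A_0$ in place of $C$. The total is at most $(k-\|f\|_1-\|g\|_1-\|h\|_1)^2=R^2$.
\end{proof}

An \emph{ascent} is a sequence of one-point changes, each increasing $\Delta$, that ends at a stable triple. Since $G$ is finite, every triple has an ascent, possibly of length zero.

\begin{lem}\label{lem:ascent}
Suppose that $\Delta(\tau)>0$ and that an ascent from $\tau$ ends at a critical triple $\tau_0$ with stabilizer of order $k$. Then $d(\tau,\tau_0)\le k-\sqrt{\Delta(\tau)}$.
\end{lem}
\begin{proof}
The distance to $\tau_0$ changes by one at each step and ends at $0$. It never equals $k$, because Lemma~\ref{lem:near} would then give $\Delta\le0$. So $d(\tau,\tau_0)<k$, and Lemma~\ref{lem:near} gives the claim.
\end{proof}

Thus, in any given group, the first assertion of Theorem~\ref{thm:structure} implies the second.

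\subsection{One pair of cosets}

\begin{lem}\label{lem:roots}
Let $e_j,\lambda_j\ge0$ be finitely many numbers with $\sum e_j\le s$ and $(s-\sum e_j)^2-\sum\lambda_j\ge\gamma^2$, where $\gamma>0$. Then the numbers $\gamma_j=\sqrt{(s-e_j)^2-\lambda_j}$ lie in $[\gamma,s]$, and
\[
\sum_j(s-\gamma_j)\le s-\gamma.
\]
\end{lem}
\begin{proof}
Put $R=s-\sum e_j$. Clearly $s-e_j\ge R$ and $\gamma\le\gamma_j\le s$. Hence
\[
\sum_j(s-e_j-\gamma_j)=\sum_j\frac{\lambda_j}{s-e_j+\gamma_j}\le\frac{R^2-\gamma^2}{R+\gamma}=R-\gamma.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:block}
Let $K\le G$ be a subgroup in which Theorem~\ref{thm:structure} holds. Let $Y,Y',F$ be cosets of $K$ with $Y+Y'+F=K$, where $Y=Y'$ is allowed. Partition $Y\cup Y'$ into sets $A',B',P,Q$, and let $S\subseteq F$. Put $s=|S|$, $\eps=|P|+|Q|$, and
\[
D=2r_{A',B'}-2r_{P,Q}+\eps\ \text{ on }F,\qquad
\Lambda=\sum_{x\in S}r_{A',B'}(x)+\sum_{x\in F\setminus S}r_{P,Q}(x).
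\]
Suppose that $\eps<s$ and $(s-\eps)^2-4\Lambda=\gamma^2$ with $\gamma>0$. Then $D\ge0$, and there are a subgroup $M\le K$ and an $M$-periodic set $T\subseteq F$ such that
\begin{equation}\label{eq:block}
|T\sd S|\le|M|-\gamma,\qquad D\le s-\gamma\ \text{ on }T,\qquad D\ge s+\gamma\ \text{ on }F\setminus T.
\end{equation}
\end{lem}
\begin{proof}
We have $2r_{P,Q}\le2\min\{|P|,|Q|\}\le\eps$, so $D\ge0$. Translating $Y,Y',F$ by representatives with sum zero, we regard a triple of subsets of these cosets as a triple in $K$. The quantities $u$ and $\Delta$ of such a triple are computed in $K$.

\emph{Case 1: $Y=Y'$.} Consider $\sigma=(A'\cup P,\,B'\cup P,\,S)$. Then $2u(\sigma)=s+|P|-|Q|$, and on $F$,
\[
r_{A'\cup P,\,B'\cup P}=r_{A',B'}+r_{P,\,Y\setminus Q}=r_{A',B'}+|P|-r_{P,Q}=u(\sigma)+\tfrac12(D-s).
\]
Since $\sum_Fr_{P,Q}=|P||Q|$, we get $N(\sigma)=\Lambda+s|P|-|P||Q|$. Therefore $\Delta(\sigma)=(s-\eps)^2-4\Lambda=\gamma^2$. Apply Theorem~\ref{thm:structure} to $\sigma$, and let $T$ be the third set of the resulting critical triple and $M$ its stabilizer. Then \eqref{eq:block} follows from \eqref{eq:sep}.

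\emph{Case 2: $Y\ne Y'$.} Consider
\[
\sigma_1=(A'\cap Y,\ B'\cap Y',\ S),\qquad\sigma_2=(B'\cap Y,\ A'\cap Y',\ S).
\]
Let $r_i$ be the function $r$ of the first two sets of $\sigma_i$, and let $k+d_i$ be the sum of their sizes, where $k=|K|$. Then $r_1+r_2=r_{A',B'}$ on $F$, $d_1+d_2=-\eps$, and $2u(\sigma_i)=s+d_i$. Put $D_i=2r_i-d_i$ on $F$, so that
\[
D_i-s=2\big(r_i-u(\sigma_i)\big),\qquad D=D_1+D_2-2r_{P,Q}.
\]
By the pigeonhole principle, $r_i\ge\max\{0,d_i\}$, so $D_i\ge|d_i|$. Thus $\lambda_i=2\sum_S(D_i-|d_i|)$ is nonnegative, and
\[
\Delta(\sigma_i)=s^2+d_i^2-2\sum_SD_i=(s-|d_i|)^2-\lambda_i.
\]
With $e=|d_1|+|d_2|\ge\eps$, we have
\[
\gamma^2\le(s-\eps)^2-4\sum_S(r_1+r_2)=s^2+\eps^2-2se-\lambda_1-\lambda_2.
\]
Since $\eps<s$, this forces $e<s$. The right side is at most $(s-e)^2-\lambda_1-\lambda_2$. So Lemma~\ref{lem:roots} shows that the numbers $\gamma_i=\sqrt{\Delta(\sigma_i)}$ satisfy
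\begin{equation}\label{eq:g12}
\gamma_i\ge\gamma,\qquad\gamma_1+\gamma_2\ge s+\gamma.
\end{equation}
By Theorem~\ref{thm:structure} and \eqref{eq:sep}, there are $M_i\le K$ and $M_i$-periodic sets $T_i\subseteq F$ with
\[
|T_i\sd S|\le|M_i|-\gamma_i,\qquad D_i\le s-\gamma_i\ \text{ on }T_i,\qquad D_i\ge s+\gamma_i\ \text{ on }F\setminus T_i.
\]

Fix $x\in F$. The $k$ pairs $(y,y')\in Y\times Y'$ with $x+y+y'=0$ form a perfect matching. Among them, $D_1(x)$ counts the pairs with $1_{A'}(y)=1_{B'}(y')$, and $D_2(x)$ counts those with $1_{B'}(y)=1_{A'}(y')$. The two conditions are equivalent for pairs that avoid $P\cup Q$. Hence
\[
|D_1(x)-D_2(x)|\le\eps<\gamma_1+\gamma_2,
\]
and it follows that $T_1=T_2$. Take $T=T_1$ and $M=M_1$. By \eqref{eq:g12}, on $T$ we have $D\le2s-\gamma_1-\gamma_2\le s-\gamma$. On $F\setminus T$ we have $D\ge2s+\gamma_1+\gamma_2-\eps\ge s+\gamma$.
\end{proof}

\subsection{The induction}

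Let $G$ be a group of least order in which the theorem fails. Among its stable triples that have $\Delta>0$ and are not critical, choose $\tau=(A,B,C)$ with $\Delta$ maximal and, subject to this, with
\[
\Theta=(2|A|-|G|)^2+(2|B|-|G|)^2
\]
maximal. Write $\delta=\sqrt{\Delta(\tau)}$ and $u=u(\tau)$. We will find a subgroup of order at least $\delta$ under which $C$ is periodic, contradicting (C).

\medskip
\noindent\emph{Step 1: normalization.}
None of $A,B,C$ is $\emptyset$ or $G$. Otherwise all three would be $G$-periodic, and such triples have $\Delta\in\{0,|G|^2\}$.

Taking complements in $G$, we have
\[
u(A,B^c,C^c)=|A|-u,\qquad N(A,B^c,C^c)=N(\tau)+|A|(|A|-2u).
\]
So complementing two of the sets preserves $\Delta$. It also preserves distances, stabilizers and $\Theta$. The same is true of exchanging $A$ with $B$, and of passing to $(A,B+g,C-g)$. We may therefore apply these operations to $\tau$. Begin by arranging $|B|\le|A|\le|G|/2$.

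Suppose that every translate of $B$ meeting $A$ is contained in $A$. Then $A$ is periodic under the subgroup $M$ generated by $B-B$. By stability so is $B$, which is thus a coset of $M$. Now $r_{A,B}$ equals $|M|$ at $|A|$ points and vanishes elsewhere. By \eqref{eq:stable}, $C$ is its zero set. This gives $N=0$ and $2u=|M|$, so $\tau$ is critical by (C), a contradiction.

After a translation, then, $A\cap B$ and $B\setminus A$ are nonempty. The size conditions make $A\setminus B$ and $(A\cup B)^c$ nonempty too. If $|A\cap B|<u$, pass to $(A,B^c,C^c)$, for which $|A\cap B^c|>|A|-u$. In either case we may now assume, dropping the size conditions, that
\begin{equation}\label{eq:normal}
A\setminus B\ne\emptyset,\qquad B\setminus A\ne\emptyset,\qquad|A\cap B|\ge u.
\end{equation}

\medskip
\noindent\emph{Step 2: the transform.}
Put $I=A\cap B$, $U=A\cup B$, $A'=A\setminus B$ and $B'=B\setminus A$. Let $\tau'=(I,U,C)$. Then $u(\tau')=u$ and
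\begin{equation}\label{eq:dyson}
r_{A,B}=r_{I,U}+r_{A',B'},\qquad\Delta(\tau')=\delta^2+4\sum_{x\in C}r_{A',B'}(x).
\end{equation}
By \eqref{eq:normal}, $\tau'$ has a larger $\Theta$ than $\tau$. The choice of $\tau$ therefore shows that an ascent from $\tau'$ ends at a critical triple $\tau_0=(I_0,U_0,C_0)$. Let $K$ be its stabilizer and $k=|K|$. By Lemma~\ref{lem:ascent},
\[
R:=k-d(\tau',\tau_0)\ge\delta.
\]
By \eqref{eq:sep}, we have $I_0=\{r_{U,C}<u\}$, $U_0=\{r_{I,C}<u\}$ and $C_0=\{r_{I,U}<u\}$. By stability, $A=\{r_{B,C}<u\}$, $B=\{r_{A,C}<u\}$ and $C=\{r_{A,B}<u\}$. Comparing these descriptions gives
\[
I_0\subseteq I\subseteq U\subseteq U_0,\qquad C\subseteq C_0.
\]
Put $P=I\setminus I_0$, $Q=U_0\setminus U$ and $Z=C_0\setminus C$. Then $R=k-|P|-|Q|-|Z|$, and the $K$-periodic set $W=U_0\setminus I_0$ is partitioned into $A',B',P,Q$.

If $K=G$, then $\tau_0=(\emptyset,G,G)$, and so $R=2u-2|I|\le0$ by \eqref{eq:normal}. Hence $K$ is a proper subgroup, and the theorem holds in $K$. If $Z=\emptyset$, then $C$ is $K$-periodic with $k\ge\delta$, and we are done. So assume $Z\ne\emptyset$.

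\medskip
\noindent\emph{Step 3: restriction to one coset.}
Among the cosets of $K$ that meet $Z$, choose $F$ with $|Z\cap F|$ minimal. Put $S=C\cap F$ and $s=|S|$. Since $F\subseteq C_0$, we have $F\setminus S=Z\cap F$.

In the identity $r_{I,U}=r_{I_0,U}+r_{P,U_0}-r_{P,Q}$, the first two terms are constant on $F$. Their sum there is at most
\[
r_{I_0,U_0}+|P|\le u(\tau_0)-k/2+|P|=u-R/2.
\]
So there is a constant $\mu\ge0$ with
\begin{equation}\label{eq:mu}
r_{I,U}=u-R/2-\mu-r_{P,Q}\quad\text{on }F.
\end{equation}
Lemma~\ref{lem:near} gives $\Delta(I,U,C_0)\le(R+|Z|)^2$. Removing $Z$ from $C_0$, we find
\[
\Delta(\tau')=\Delta(I,U,C_0)-|Z|^2-4\sum_Z(u-r_{I,U})\le R^2-4\sum_Z(u-R/2-r_{I,U}).
\]
Every term of the last sum is nonnegative by \eqref{eq:sep}. Keeping only the terms in $F$, and using \eqref{eq:dyson} and \eqref{eq:mu}, we obtain
\begin{equation}\label{eq:gamma}
\gamma^2:=R^2-4\sum_Sr_{A',B'}-4\sum_{F\setminus S}r_{P,Q}\ \ge\ \delta^2+4\mu|F\setminus S|,
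\end{equation}
where we take $\gamma>0$.

\medskip
\noindent\emph{Step 4: $S$ is an intersection of periodic sets.}
A \emph{block} is a set $\beta=Y\cup Y'$, where $Y,Y'\subseteq W$ are cosets of $K$ with $Y+Y'+F=K$. Distinct blocks are disjoint. For $x\in F$, every pair counted by $r_{A',B'}(x)$ or $r_{P,Q}(x)$ lies in one block. Restrict $A',B',P,Q$ to $\beta$, and define $\eps_\beta$, $D_\beta$ and $\Lambda_\beta$ as in Lemma~\ref{lem:block}. Put
\[
e=|Z\setminus F|+|P|+|Q|-\sum_\beta\eps_\beta\ \ge\ |Z\setminus F|.
\]
Then $R=s-e-\sum\eps_\beta>0$ and $\gamma^2=R^2-4\sum\Lambda_\beta$. Apply Lemma~\ref{lem:roots} to the pairs $(\eps_\beta,4\Lambda_\beta)$ together with the pair $(e,0)$. The numbers $\gamma_\beta=\sqrt{(s-\eps_\beta)^2-4\Lambda_\beta}$ satisfy
\begin{equation}\label{eq:budget}
\sum_\beta(s-\gamma_\beta)\le s-\gamma-e,\qquad\text{and hence}\qquad\gamma_\beta\ge\gamma+e.
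\end{equation}
Lemma~\ref{lem:block} now gives a subgroup $M_\beta$ and a set $T_\beta$ for each block. By \eqref{eq:dyson} and \eqref{eq:mu},
\begin{equation}\label{eq:sign}
2(r_{A,B}-u)=\sum_\beta D_\beta-s+e-2\mu\quad\text{on }F.
\end{equation}

If $x\in F$ lies in every $T_\beta$, then \eqref{eq:sign} is at most $-\gamma$ at $x$, by \eqref{eq:block} and \eqref{eq:budget}. So $x\in S$ by stability. Since $S\ne F$, there is a block with $T_\beta\ne F$. For this block, $F\setminus T_\beta$ contains a coset of $M_\beta$, and thus
\[
|F\setminus S|\ge|M_\beta|-|T_\beta\sd S|\ge\gamma.
\]
Inserting this in \eqref{eq:gamma} gives $4\mu<\gamma$.

Now let $x\in F$ lie outside some $T_\beta$. Then $D_\beta(x)\ge s+\gamma$, and the other blocks contribute nonnegative amounts. So \eqref{eq:sign} is at least $\gamma-2\mu>0$ at $x$, and $x\notin S$. We have proved that
\begin{equation}\label{eq:cap}
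S=\bigcap_\beta T_\beta,\qquad|T_\beta\setminus S|\le|M_\beta|-\gamma_\beta.
\end{equation}

\medskip
\noindent\emph{Step 5: periodicity.}
Each $T_\beta$ is nonempty, because $s\ge R>0$. If $T_\beta$ consists of at least two cosets of $M_\beta$, then \eqref{eq:cap} gives
\[
s-\gamma_\beta\ge|T_\beta|-|M_\beta|\ge|T_\beta|/2\ge s/2.
\]
By \eqref{eq:budget}, at most one block has this property. Let $\beta$ be that block, or any block if there is none. The sets $T$ of all other blocks are cosets, so their common intersection with $F$ is a coset $E$ of a subgroup $L\le K$. Hence $S=T_\beta\cap E$ is periodic under $M=M_\beta\cap L$.

Take $x\in S$. The coset $x+M_\beta$ lies in $T_\beta$ and meets $S$ exactly in $x+M$. Thus $|M_\beta|-|M|\le|T_\beta\setminus S|$, and \eqref{eq:cap} and \eqref{eq:budget} give
\[
|M|\ge\gamma_\beta\ge\delta+|Z\setminus F|.
\]
The set $Z\cap F=F\setminus S$ is nonempty and $M$-periodic, so $|Z\cap F|\ge|M|>|Z\setminus F|$. By the choice of $F$, this forces $Z\subseteq F$. Therefore $C=C_0\setminus Z$ is $M$-periodic with $|M|\ge\delta$. This is the required contradiction.\qed

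\section{Proof of Theorem~\ref{thm:KP}}\label{sec:KP}

If $A+_tB$ were empty, we would have $\Sigma_t(A,B)=ab\ge t(a+b-t)$. So it is nonempty.

Suppose first that $G$ is finite. Let $C=\{r_{A,B}\le t\}$, $\tau=(A,B,C)$ and $u=u(\tau)$. Since $\Sigma_t(A,B)=N(\tau)+t(|G|-|C|)$,
\begin{equation}\label{eq:deficit}
0<t(a+b-t)-\Sigma_t(A,B)=\Delta(\tau)/4-(u-t)^2.
\end{equation}
Theorem~\ref{thm:structure} gives a critical triple $\tau_0=(A_0,B_0,C_0)$, with stabilizer $K$ of order $k$, such that
\[
R=k-d(\tau,\tau_0)\ge\sqrt{\Delta(\tau)}>2|u-t|.
\]
By \eqref{eq:sep}, $r_{A,B}<t$ on $C_0$ and $r_{A,B}>t$ off $C_0$. So the value $t$ is not taken, $C=C_0$, and $A+_tB=-C_0^c$ has stabilizer $K$.

Write $u(\tau_0)=(j+\frac12)k$ with $j\in\Z$. We have $R=k-\ell-\rho$ and $u=u(\tau_0)+(\ell-\rho)/2$. Hence
\[
u-R/2=jk+\ell,\qquad u+R/2=(j+1)k-\rho.
\]
As $t$ lies strictly between these numbers, $\bar t=t-jk$ and $\ell<\bar t<k-\rho$. The right side of \eqref{eq:deficit} is at most
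\[
R^2/4-(u-t)^2=(\bar t-\ell)(k-\rho-\bar t),
\]
which proves \eqref{eq:KP}. If $t<k$, then $j=0$, so $N(\tau_0)=0$. Thus $r_{A_0,B_0}$ vanishes on $C_0$, and it is positive off $C_0$ by stability. This means $A_0+B_0=A+_tB$.

For general $G$, we may pass to the subgroup generated by $A\cup B$ and assume $G=T\times\Z^d$ with $T$ finite. Choose a homomorphism $\Z^d\to\Z$ that is injective on the projection of $A+B$, and reduce it modulo a large prime $q>|A+B|$. This gives a homomorphism $\pi:G\to T\times\Z/q\Z$ that fixes $T$ and is injective on $A+B+T$. It is then injective on $A+T$ and $B+T$, and it preserves the numbers of representations. Apply the finite case to $\pi(A)$ and $\pi(B)$. The resulting subgroup $K$ has order at most $|A+B|<q$, so $K\le T$. The stabilizer of $A+_tB$ also lies in $T$, and hence equals $K$. Since $\rho<k$, each coset in $A_0$ meets $\pi(A)$ and each coset in $B_0$ meets $\pi(B)$. So $A_0$ and $B_0$ lift to subsets of $A+T$ and $B+T$ with the required properties.\qed

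\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\subsection{Majorization for sets}

\begin{lem}\label{lem:sets}
Let $A,B$ be finite sets of sizes $a,b\ge1$. If $\calD$ contains $1$ and the order of the stabilizer of every nonempty $A+_tB$, then $1_A\star1_B\prec w_{a,b}$.
\end{lem}
\begin{proof}
Both sides have sum $ab$ and values at most $\min\{a,b\}$. By (M1) and \eqref{eq:w}, it suffices to show that $\Sigma_t(A,B)\ge\Phi_{a,b}(t)$ for $0<t\le\min\{a,b\}$. This is clear unless the hypothesis of Theorem~\ref{thm:KP} holds. In that case put $x=a-|A_0|$ and $y=b-|B_0|$, so that $|x|,|y|<k$. There are three possibilities, up to symmetry.
\begin{itemize}
\item If $x,y\ge0$, then $\ell\ge x+y=\bar a+\bar b$.
\item If $x,y<0$, then $k-\rho\le k+x+y=\bar a+\bar b-k$.
\item If $x\ge0>y$, then $\ell\ge\bar a$ and $k-\rho\le\bar b$.
\end{itemize}
So $[\ell,k-\rho]$ lies in one of the intervals \eqref{eq:gaps}. Translate that interval by $t-\bar t$ to get an interval $[t_0,t_1]$ with $t$ in its interior. None of the intervals \eqref{eq:gaps} has $0$, $\bar a$ or $\bar b$ in its interior. Hence $[t_0,t_1]\subseteq[0,\min\{a,b\}]$, and it is a $k$-gap. By \eqref{eq:KP},
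\[
\Sigma_t(A,B)\ge t(a+b-t)-(t-t_0)(t_1-t)\ge\Phi_{a,b}(t).\qedhere
\]
\end{proof}

\subsection{From sets to distributions}

Write $f_1=\sum_a\big(f_1^\downarrow(a)-f_1^\downarrow(a+1)\big)1_{A_a}$, where $A_a$ is a superlevel set of size $a$ whenever its coefficient is nonzero. Expand $f_2$ in the same way. Lemma~\ref{lem:sets} and (M2) give $f_1\star f_2\prec f_1^\downarrow\circledast f_2^\downarrow$, for either choice of $\calD$ in the theorem.

For $n>2$, put $v=f_1^\downarrow\circledast\dots\circledast f_{n-1}^\downarrow$. By induction and (M3), $f_1\star\dots\star f_{n-1}$ is a convex combination of probability mass functions $g$ on $G$ with $g^\downarrow=v$. Each of them satisfies $g\star f_n\prec v\circledast f_n^\downarrow$. So (M2) gives the majorization, and (M4) gives \eqref{eq:main}.\qed

\subsection{The prime case}

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
Here $\calD=\{1,p\}$. The only $p$-gap is $[0,a+b-p]$, which occurs when $a+b>p$. Thus, for $1\le j\le\min\{a,b\}$, the slope of $\Phi_{a,b}$ on $(j-1,j)$ is $p$ if $j\le a+b-p$, and $a+b+1-2j$ otherwise. For cyclic intervals $I,J$ of sizes $a,b$, these are the sizes of the sets $I+_jJ$. Each of those sets is the whole group or an interval centred at the sum of the centres of $I$ and $J$. In particular, $w_{a,b}=(1_I\star1_J)^\downarrow$. Concentric intervals are nested, so induction gives
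\[
(1_{I_1}\star\dots\star1_{I_n})^\downarrow=1_{I_1}^\downarrow\circledast\dots\circledast1_{I_n}^\downarrow
\]
for all cyclic intervals $I_1,\dots,I_n$.

Expand each factor of the extremal distribution of \cite{MWW} into its level sets. The result is a sum over $(a_1,\dots,a_n)$, with coefficients $\prod_i\big(f_i^\downarrow(a_i)-f_i^\downarrow(a_i+1)\big)$, of convolutions of intervals of sizes $a_1,\dots,a_n$. The signs in \cite{MWW} centre each convolution at $0$ or $\frac12$, so each is nonincreasing along $0,1,-1,2,-2,\dots$. The decreasing rearrangement of the sum is therefore the sum of the rearrangements, which is $f_1^\downarrow\circledast\dots\circledast f_n^\downarrow$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The lower bound follows from Lemma~\ref{lem:sets}. For the upper bound, fix a divisor $k$ of $m$ and a $k$-gap $[t_0,t_1]$. We construct $A,B$ of sizes $a,b$, and a set $E$ with $|E|\le a+b-t_0-t_1$, such that at most $t_0t_1$ pairs of $A\times B$ have their sum outside $E$. This suffices, since then
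\[
\Sigma_t(A,B)\le t(a+b-t_0-t_1)+t_0t_1.
\]

Let $K$ be the subgroup of order $k$, and put $K_\nu=\nu+K$ for $\nu\in\Z$. Write $a=ik+\bar a$ and $b=jk+\bar b$. Let $A$ consist of $K_1,\dots,K_i$ and $\bar a$ points of $K_0$. The set $B$ will contain $K_1,\dots,K_j$. The \emph{index} of a pair in $A\times B$ is the sum, in $\Z$, of the labels of its two cosets.

Suppose that the gap is of the first or second type in \eqref{eq:gaps}. Then
\[
\{t_0,t_1\}=\{qk,\ (q-1)k+\bar a+\bar b\}\qquad\text{with }0\le q\le\min\{i,j\}.
\]
Put the remaining $\bar b$ points of $B$ in $K_{j+1}$. The indices lie in $[1,i+j+1]$. For $1\le\nu\le q$, there are $(\nu-1)k^2+\bar ak$ pairs of index $\nu$, and $(\nu-1)k^2+\bar bk$ pairs of index $i+j+2-\nu$. These counts add up to $t_0t_1$. All other sums lie in $E=K_{q+1}\cup\dots\cup K_{i+j+1-q}$, and $|E|\le(i+j+1-2q)k=a+b-t_0-t_1$.

For a gap of the third type,
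\[
\{t_0,t_1\}=\{qk+\bar a,\ qk+\bar b\}\qquad\text{with }0\le q\le\min\{i,j\}.
\]
Put the remaining $\bar b$ points of $B$ in $K_0$. The indices lie in $[0,i+j]$, and $\bar a\bar b$ pairs have index $0$. For $1\le\nu\le q$, there are $(\nu-1)k^2+(\bar a+\bar b)k$ pairs of index $\nu$, and $\nu k^2$ pairs of index $i+j+1-\nu$. These counts again add up to $t_0t_1$. All other sums lie in $E=K_{q+1}\cup\dots\cup K_{i+j-q}$, and $|E|\le(i+j-2q)k=a+b-t_0-t_1$.

The last assertion of the theorem now follows from (M1) and \eqref{eq:w}.\qed

\section{Conclusion}

We have extended the entropy bound of \cite{MWW} to every abelian group, by showing that each failure of Pollard's inequality comes from a nearby periodic configuration. The resulting majorization is optimal for two uniform summands in every finite cyclic group.

We do not claim optimality for nonuniform distributions, for three or more summands, or in noncyclic groups. Determining the least majorant in $(\Z/p\Z)^d$ for odd $p$ would be a natural next step. One may also ask for a version of Theorem~\ref{thm:structure} in nonabelian groups, where the identity \eqref{eq:dyson} is not available.

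\end{document}
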